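\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\ac}{{\mathrm{ac}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Tr}{Tr}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{t1}{Theorem 1}
\newtheorem*{t2}{Theorem 2}
\newtheorem*{t3}{Theorem 3}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Universality via Liouville's Theorem]
{Bulk Universality and Clock Spacing\\
for Ergodic Jacobi Matrices\\
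via Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Avila, Last, and Simon:
almost everywhere on the a.c.\ spectrum of an ergodic Jacobi matrix,
$\frac1n K_n(x,x)$ tends to $\rho_\infty(x)/w(x)$, the CD kernel scales to the
sine kernel, and the zeros have clock spacing. The scaling limit is found by
applying Liouville's theorem to the product of the diagonal entries of a
transfer matrix. Neither de Branges' theory nor Kotani theory is used, and
Kotani's formula for the density of states comes out as a by-product.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\mu$ be a probability measure on $\bbR$ whose support is compact and
infinite, and let $p_0,p_1,\dots$ be its orthonormal polynomials; \cite{Szego}
covers the basic theory. In this basis, multiplication by the variable is a
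bounded Jacobi matrix $J$, with diagonal entries $b_1,b_2,\dots$ and positive
off-diagonal entries $a_1,a_2,\dots$. Put $a_0=1$. A \emph{solution at energy
$E$} is a sequence $(f_n)_{n\ge-1}$ with
\begin{equation}\label{rec}
a_{n+1}f_{n+1}+b_{n+1}f_n+a_nf_{n-1}=Ef_n \qquad (n\ge0).
\end{equation}
Thus $p(E)$ is the solution with $(p_{-1},p_0)=(0,1)$. The second kind
polynomials $q(E)$ form the solution with $(q_{-1},q_0)=(-1,0)$.

For $E$ in the upper half-plane $\bbC_+$, set
\begin{equation}\label{weyl}
m(E)=\int\frac{d\mu(t)}{t-E},\qquad \psi_n(E)=q_n(E)+m(E)p_n(E).
\end{equation}
Then $(\psi_n)_{n\ge0}=(J-E)^{-1}\delta_1$, so $\psi(E)$ is square summable.
By Fatou's theorem, the Stieltjes transform of a finite measure has a finite
vertical limit at Lebesgue a.e.\ $x\in\bbR$, and the imaginary part of the limit
is $\pi$ times the density of the a.c.\ part of the measure. We may therefore
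represent the essential support and the weight of the a.c.\ part of $\mu$ by
\begin{gather*}
\Sigma_\ac=\{x\in\bbR\mid m(x+i0)\text{ exists and lies in }\bbC_+\},\\
w(x)=\pi^{-1}\Ima m(x+i0).
\end{gather*}

The zeros of $p_n$ are real and simple, and are the eigenvalues of the upper
left $n\times n$ block $J_n$ of $J$. Let $\nu_n$ give mass $1/n$ to each of them.
If $\nu_n$ has a weak limit $\nu_\infty$, one says that the density of states
(DOS) exists, and $\rho_\infty$ then denotes the density of the a.c.\ part of
$\nu_\infty$. Given $x\in\bbR$, label the zeros of $p_n$ so that
\[
\dots<x^{(n)}_{-1}<x\le x^{(n)}_0<x^{(n)}_1<\dots.
\]
The Christoffel--Darboux (CD) kernel is
\[
K_n(z,\zeta)=\sum_{j=0}^{n-1}p_j(z)p_j(\zeta).
\]
(Extending the sum to $j=n$, or conjugating one variable, as in \cite{ALS},
changes nothing of substance.)

\begin{definition}
Suppose that the DOS exists and $0<\rho_\infty(x)<\infty$. \emph{Bulk
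universality} at $x$ means that, locally uniformly in $(z,\zeta)\in\bbC^2$,
\begin{equation}\label{univ}
\frac{K_n(x+\frac zn,x+\frac\zeta n)}{K_n(x,x)}\to
\frac{\sin(\pi\rho_\infty(x)(z-\zeta))}{\pi\rho_\infty(x)(z-\zeta)}.
\end{equation}
\emph{Strong clock behavior} at $x$ means that, for each $j\in\bbZ$,
\begin{equation}\label{clock}
n\bigl(x^{(n)}_{j+1}-x^{(n)}_j\bigr)\to\frac1{\rho_\infty(x)}.
\end{equation}
\end{definition}

For regular measures obeying a local Szeg\H{o} condition, the limit of
$\frac1nK_n(x,x)$ was found by M\'at\'e--Nevai--Totik \cite{MNT} and Totik
\cite{Tot}. Lubinsky \cite{Lub1,Lub2} gave two ways of passing from the diagonal
to \eqref{univ}, and the step from \eqref{univ} to \eqref{clock} is due to Freud
and Levin \cite{Freud,LL}. These results concern measures with an interval in
their support, whereas ergodic Jacobi matrices often have Cantor spectrum.

To define the latter, let $S$ be an ergodic measure preserving map of a
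probability space $(\Omega,\eta)$, and let $A>0$ and $B$ be bounded measurable
real functions on $\Omega$. The matrix $J_\omega$ has parameters
\[
a_n=A(S^{n-1}\omega),\qquad b_n=B(S^{n-1}\omega)\qquad(n\ge1),
\]
and $\mu_\omega$, $w_\omega$, $m(E,\omega)$ are the corresponding objects. Our
purpose is to give a simple proof of the following theorem, which comprises
Theorems~4 and~5 and Corollary~1.5 of \cite{ALS}.

\begin{theorem}[Avila--Last--Simon]\label{main}
For a.e.\ $\omega$ and Lebesgue a.e.\ $x\in\Sigma_\ac(\mu_\omega)$, we have
$0<\rho_\infty(x)<\infty$,
\begin{equation}\label{diag}
\frac1n\sum_{j=0}^{n-1}p_j(x)^2\to\frac{\rho_\infty(x)}{w_\omega(x)},\qquad
\frac1n\sum_{j=0}^{n-1}q_j(x)^2\to
\abs{m(x+i0,\omega)}^2\,\frac{\rho_\infty(x)}{w_\omega(x)},
\end{equation}
and bulk universality and strong clock behavior hold at $x$.
\end{theorem}

The original proof obtains the existence of the limits in \eqref{diag} from an
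invariant measure on $\Omega\times\mathrm{SL}(2,\bbC)$. It then runs Lubinsky's
second method, and returns to evaluate the limits by means of zero interlacing,
the rotation number, and Kotani theory \cite{DS,Kot}. Later,
Eichinger--Luki\'c--Simanek \cite{ELS} proved that the sine kernel appears, on
the scale $K_n(x,x)$, at every point of $\Sigma_\ac$ for any measure; see
\cite{ELW,ELY} for further developments. As far as we know, the shortest proof of
Theorem~\ref{main} available from the literature combines \cite{ELS} with
Birkhoff's theorem and Kotani's formula for $\rho_\infty$. That route has two
substantial ingredients: de Branges' inverse spectral theorem for canonical
systems \cite{dB}, on which \cite{ELS} rests, and Kotani theory. We dispense with
both. Beyond the facts recalled above, we need only textbook real and complex
analysis and Birkhoff's theorem.

The argument is divided into three theorems, all about the following quantity.
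For $x\in\Sigma_\ac$, write $m_0=m(x+i0)$ and define
\begin{equation}\label{udef}
u_n=\frac{q_n(x)+m_0p_n(x)}{\sqrt{\Ima m_0}},\qquad
\tau_n=\tau_n(x)=\frac12\sum_{j=0}^{n-1}\abs{u_j}^2.
\end{equation}
The first theorem says that $\tau_n$ is the local scale.

\begin{t1}
For any $\mu$ and every $x\in\Sigma_\ac$, we have
$\tau_n\ge(n-1)/(2\norm J)$ and
\begin{gather}
\frac{\pi w(x)}{\tau_n}\,
K_n\Bigl(x+\frac z{\tau_n},x+\frac\zeta{\tau_n}\Bigr)\to
\frac{\sin(z-\zeta)}{z-\zeta}\quad\text{locally uniformly on }\bbC^2,
\label{1a}\\
\tau_n\bigl(x^{(n)}_{j+1}-x^{(n)}_j\bigr)\to\pi\quad\text{for each }j\in\bbZ,
\label{1b}\\
\frac{\pi w(x)}{\tau_n}\sum_{j=0}^{n-1}q_j(x)^2\to\abs{m_0}^2.
\label{1c}
\end{gather}
\end{t1}

\begin{remarks}
1. This is a case of the results of \cite{ELS}, written on the scale used in
\cite{ELY}. Our contribution is the proof. The plan of rescaling the transfer
matrix and letting the boundary value of $m$ determine the limit is that of
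\cite{ELS}, and has a precursor in Breuer \cite{Br}. The new step is
Lemma~\ref{liou}, which takes the place of de Branges' theorem. Applying a
Liouville-type theorem to a product of solutions is a familiar device in
inverse problems (see, e.g., Bennewitz \cite{Ben}), but we have not seen it used
for universality.

\smallskip
2. In the ergodic case, $u$ is, up to a shift of index and a constant phase, the
solution of Deift--Simon \cite{DS} that is used in \cite{ALS}.
\end{remarks}

The second theorem, also deterministic, ties this scale to the DOS.

\begin{t2}
If the DOS of $\mu$ exists, then for a.e.\ $x\in\Sigma_\ac$,
\begin{equation}\label{2a}
\liminf_{n\to\infty}\frac{\tau_n(x)}n=\pi\rho_\infty(x).
\end{equation}
\end{t2}

\begin{remark}
By \eqref{1a}, this says that $\liminf\frac1nw(x)K_n(x,x)=\rho_\infty(x)$. Simon
\cite{weak} proved this for regular measures on intervals where $w>0$ a.e., and
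we take the inequality ``$\le$'' from his argument. The inequality ``$\ge$''
plays the role of the Christoffel function bounds of \cite{MNT,Tot}.
\end{remark}

Ergodicity is needed only to replace the $\liminf$ by a limit.

\begin{t3}
For a.e.\ $\omega$, the DOS of $\mu_\omega$ exists and $\tau_n(x)/n$ has a limit
in $[0,\infty]$ for a.e.\ $x\in\Sigma_\ac(\mu_\omega)$. Moreover, the DOS, and
$\Sigma_\ac(\mu_\omega)$ up to Lebesgue null sets, are a.e.\ independent of
$\omega$.
\end{t3}

\begin{proof}[Proof of Theorem~\ref{main} given Theorems~1--3]
By Theorems~2 and~3, $\tau_n(x)/n\to\pi\rho_\infty(x)$ for a.e.\ $\omega$ and
a.e.\ $x\in\Sigma_\ac(\mu_\omega)$. This limit is finite a.e., and it is positive
by the lower bound on $\tau_n$ in Theorem~1. Now \eqref{1a} at $z=\zeta=0$ and
\eqref{1c} give \eqref{diag}. Replacing $z,\zeta$ in \eqref{1a} by
$z\tau_n/n,\zeta\tau_n/n$ gives \eqref{univ}, and \eqref{1b} gives \eqref{clock}.
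\end{proof}

Sections~\ref{s2}, \ref{s3}, and \ref{s4} contain the proofs of Theorems~1, 2,
and 3. Section~\ref{s5} explains how other statements of \cite{ALS} follow.

\section{The Sine Kernel from Liouville's Theorem}\label{s2}

This section proves Theorem~1. For an entire function $h$, write
$h^*(z)=\overline{h(\bar z)}$. The limit will be identified by the following
lemma.

\begin{lemma}\label{liou}
Let $\alpha,\beta$ be entire functions such that
\begin{enumerate}
\item[(a)] $\alpha\alpha^*-\beta\beta^*=1$;
\item[(b)] $\abs\beta\le\abs\alpha$ and $\abs{\beta^*}\le\abs{\alpha^*}$ on
$\bbC_+$;
\item[(c)] $\alpha(0)=1$, $\alpha'(0)=i$, and $\abs{\alpha(z)}\le e^{\abs z}$ on
$\bbC$.
\end{enumerate}
Then $\beta\equiv0$ and $\alpha(z)=e^{iz}$.
\end{lemma}

\begin{proof}
Let $F=\alpha\alpha^*$. On $\bbC_+$, we have
$\abs{F-1}=\abs{\beta\beta^*}\le\abs F$, that is, $\Real F\ge\frac12$. Since
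$F=F^*$, this holds on all of $\bbC$. By Liouville's theorem, $F\equiv F(0)=1$.
So $\beta\beta^*\equiv0$, whence $\beta\equiv0$. Also, $\alpha$ has no zeros, so
$\alpha=e^h$ with $h$ entire, $h(0)=0$, $h'(0)=i$, and $\Real h(z)\le\abs z$. An
entire function with this bound on its real part is affine, so $h(z)=iz$.
\end{proof}

To produce $\alpha$ and $\beta$, we vary parameters. Let
\[
W_n(f,g)=a_n(f_ng_{n-1}-f_{n-1}g_n).
\]
If $f,g$ are solutions at energies $E,E'$, then \eqref{rec} gives
\begin{equation}\label{green}
W_{n+1}(f,g)-W_n(f,g)=(E-E')f_ng_n.
\end{equation}
Fix $x\in\Sigma_\ac$. Evaluating the constant $W_n(u,\bar u)$ at $n=0$, we find
\begin{equation}\label{wr}
W_n(u,\bar u)=-2i.
\end{equation}
In particular, no $u_n$ vanishes, and
$2\le\norm J(\abs{u_j}^2+\abs{u_{j-1}}^2)$ for $j\ge1$. Summing over $j<n$ yields
$\tau_n\ge(n-1)/(2\norm J)$.

By \eqref{wr}, a solution $f$ at energy $x+z$ has unique coordinates
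$\xi_n=\xi_n(f)=(\xi_n^+,\xi_n^-)^t$ such that
\begin{equation}\label{coord}
\binom{f_n}{f_{n-1}}=\xi_n^+\binom{u_n}{u_{n-1}}
+\xi_n^-\binom{\bar u_n}{\bar u_{n-1}}.
\end{equation}
They are $\xi_n^+=\frac i2W_n(f,\bar u)$ and $\xi_n^-=-\frac i2W_n(f,u)$, and for
any two solutions,
\begin{equation}\label{det}
W_n(f,g)=-2i\det\bigl(\xi_n(f),\xi_n(g)\bigr).
\end{equation}
By \eqref{green} and $f_n=\xi_n^+u_n+\xi_n^-\bar u_n$,
\[
\xi_{n+1}=(1+zN_n)\xi_n,\qquad
N_n=\frac i2\begin{pmatrix}\abs{u_n}^2&\bar u_n^2\\
-u_n^2&-\abs{u_n}^2\end{pmatrix}.
\]
Thus $\xi_n=M_n(z)\xi_0$, where
\begin{equation}\label{Mdef}
M_n(z)=(1+zN_{n-1})\cdots(1+zN_0)=
\begin{pmatrix}\alpha_n(z)&\beta_n^*(z)\\ \beta_n(z)&\alpha_n^*(z)\end{pmatrix}.
\end{equation}
Here each factor has the displayed symmetry and has determinant $1$, and both
properties pass to products. Note that $\alpha_n(0)=1$ and
$\alpha_n'(0)=i\tau_n$.

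The matrix $zN_j$ is nilpotent, with Euclidean operator norm
$t=\abs z\abs{u_j}^2$. So $1+zN_j$ is unitarily equivalent to
$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, whose norm is
$\frac t2+(1+\frac{t^2}4)^{1/2}\le e^{t/2}$. Hence
\begin{equation}\label{bound}
\norm{M_n(z)}\le e^{\tau_n\abs z}.
\end{equation}
This is a version of the estimate in \cite[Lemma~3.1]{AK} and
\cite[Thm.~3]{ALS}. The exact constant in the exponent will matter in
Section~\ref{s3}.

\begin{proposition}\label{limit}
Locally uniformly on $\bbC$,
\[
M_n(z/\tau_n)\to\begin{pmatrix}e^{iz}&0\\0&e^{-iz}\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
Let $z\in\bbC_+$ and let $f$ be a solution at energy $x+z$. By \eqref{det},
\[
\abs{\xi_n^+}^2-\abs{\xi_n^-}^2=\tfrac i2W_n(f,\bar f),
\]
and by \eqref{green}, this quantity drops by $\abs{f_n}^2\Ima z\ge0$ from step
$n$ to step $n+1$. We use this for two solutions. If $\xi_0=(0,1)^t$, the
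quantity starts at $-1$, so
\begin{equation}\label{in1}
\abs{\beta_n^*(z)}\le\abs{\alpha_n^*(z)}.
\end{equation}
If $f=\psi(x+z)$, it tends to $0$ because $f\in\ell^2$, so it is never negative.
In this case $(f_{-1},f_0)=(-1,m(x+z))$, so $\xi_0$ is a nonzero multiple of
$(1,s(z))^t$, where
\[
s(z)=\frac{m_0-m(x+z)}{m(x+z)-\bar m_0}.
\]
Therefore
\begin{equation}\label{in2}
\abs{\beta_n(z)+s(z)\alpha_n^*(z)}\le\abs{\alpha_n(z)+s(z)\beta_n^*(z)}.
\end{equation}

The functions $s(z/\tau_n)$ are analytic and bounded by $1$ on $\bbC_+$. They
tend to $0$ on the imaginary axis, since $m(x+i0)=m_0$ and $\tau_n\to\infty$. By
Vitali's theorem,
\begin{equation}\label{szero}
s(z/\tau_n)\to0\qquad(z\in\bbC_+).
\end{equation}

By \eqref{bound} and Montel's theorem, it is enough to identify an arbitrary
locally uniform limit point $(\alpha,\beta)$ of
$(\alpha_n(z/\tau_n),\beta_n(z/\tau_n))$. Such a pair obeys (a) of
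Lemma~\ref{liou} because $\det M_n=1$. It obeys (b) by \eqref{in1}, \eqref{in2},
and \eqref{szero}. It obeys (c) by \eqref{bound} and the values of $\alpha_n(0)$
and $\alpha_n'(0)$. So $\alpha(z)=e^{iz}$ and $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~1]
Put $v=\Ima m_0=\pi w(x)$. By \eqref{udef}, the solutions $f=p$ and $f=q$ have,
at every energy, $\xi_0=(\lambda,\bar\lambda)^t$, with
\[
\lambda=\frac1{2i\sqrt v}\qquad\text{and}\qquad
\lambda=\frac{-\bar m_0}{2i\sqrt v},
\]
respectively. In either case, summing \eqref{green} and then using \eqref{det}
and Proposition~\ref{limit},
\begin{align*}
\frac{z-\zeta}{\tau_n}\sum_{j=0}^{n-1}
f_j\Bigl(x+\frac z{\tau_n}\Bigr)f_j\Bigl(x+\frac\zeta{\tau_n}\Bigr)
&=-2i\det\bigl(M_n(z/\tau_n)\xi_0,\,M_n(\zeta/\tau_n)\xi_0\bigr)\\
&\to4\abs\lambda^2\sin(z-\zeta)
\end{align*}
locally uniformly. By the maximum principle in $z$, the convergence remains
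locally uniform after division by $z-\zeta$. This proves \eqref{1a} and
\eqref{1c}.

For the zeros, write $u_n=\abs{u_n}e^{i\theta_n}$. By \eqref{coord} and
Proposition~\ref{limit},
\begin{equation}\label{sine}
\frac{\sqrt v}{\abs{u_n}}\,p_n\Bigl(x+\frac z{\tau_n}\Bigr)
=\sin(z+\theta_n)+o(1)
\end{equation}
locally uniformly. Every subsequence has a further subsequence along which
$e^{i\theta_n}$ converges, say to $e^{i\theta}$. Along it, Hurwitz's theorem shows
that the zeros of the left side of \eqref{sine} converge, one for one, to the
points of $\pi\bbZ-\theta$. This proves \eqref{1b}.
\end{proof}

\section{The Local Scale and the DOS}\label{s3}

We turn to Theorem~2. We need the standard observation \cite{AS,weak} that, for
$k=0,1,2,\dots$,
\begin{equation}\label{mom}
\int t^k\,d\nu_n(t)=\frac1n\sum_{j=1}^n(J^k)_{jj}+O\Bigl(\frac1n\Bigr).
\end{equation}
Indeed, the left side is $\frac1n\Tr(J_n^k)$, and since $J$ is tridiagonal,
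$(J_n^k)_{jj}=(J^k)_{jj}$ for $j\le n-k$. The remaining diagonal entries of
either matrix are bounded by $\norm J^k$. The average on the right of \eqref{mom}
is the $k$th moment of $\frac1nK_n(t,t)\,d\mu(t)$. So if the DOS exists, these
measures also converge weakly to $\nu_\infty$.

\begin{proof}[Proof of Theorem~2]
Let $r(x)=\liminf\tau_n(x)/n$. By \eqref{1a},
$r(x)=\pi\liminf\frac1nw(x)K_n(x,x)$ on $\Sigma_\ac$. For continuous
$\varphi\ge0$, Fatou's lemma gives
\[
\frac1\pi\int_{\Sigma_\ac}\varphi(t)r(t)\,dt\le
\lim_{n\to\infty}\frac1n\int\varphi(t)K_n(t,t)\,d\mu(t)=\int\varphi\,d\nu_\infty.
\]
Hence $r\le\pi\rho_\infty$ a.e.\ on $\Sigma_\ac$.

For the reverse inequality, fix $x\in\Sigma_\ac$ and $0<\delta<\veps$. The
function $y\mapsto\abs{p_n(x+iy)}$ increases on $(0,\infty)$, because the zeros
of $p_n$ are real. So \eqref{sine} at $z=i$, together with
$\abs{\sin(i+\theta_n)}\ge\sinh1>1$, shows that for large $n$,
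\[
\abs{p_n(x+i\delta)}\ge\abs{p_n(x+i/\tau_n)}\ge\frac{\abs{u_n}}{\sqrt v}.
\]
On the other hand, $\norm{\xi_0(p)}=(2v)^{-1/2}$, so \eqref{coord},
\eqref{bound}, and the Schwarz inequality give
\[
\abs{p_n(x+i\veps)}\le\frac{\abs{u_n}}{\sqrt v}\,e^{\veps\tau_n}.
\]
Dividing and taking logarithms, we obtain, for large $n$,
\[
\int\log\biggl|\frac{x+i\veps-t}{x+i\delta-t}\biggr|\,d\nu_n(t)
\le\veps\,\frac{\tau_n}n.
\]
The integrand is continuous in $t$. Letting $n\to\infty$ and then
$\delta\downarrow0$ yields
\[
\frac1\veps\int_0^\veps\biggl[\int\frac{y\,d\nu_\infty(t)}{(x-t)^2+y^2}\biggr]dy
\le r(x).
\]
For a.e.\ $x$, the bracket tends to $\pi\rho_\infty(x)$ as $y\downarrow0$, by
Fatou's theorem. Letting $\veps\downarrow0$ gives $\pi\rho_\infty(x)\le r(x)$.
\end{proof}

\section{Ergodic Jacobi Matrices}\label{s4}

It remains to prove Theorem~3. The point, which goes back to \cite{DS}, is that
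$\tau_n$ is a Birkhoff sum. No integrability needs to be checked: for ergodic $S$
and any measurable $g\ge0$, the Birkhoff averages of $g$ converge a.e.\ to
$\int g\,d\eta\in[0,\infty]$, as one sees by truncating $g$.

\begin{proof}[Proof of Theorem~3]
Deleting the first $j$ rows and columns of $J_\omega$ leaves $J_{S^j\omega}$.
Since these matrices are tridiagonal,
\[
(J_\omega^k)_{j+k+1,\,j+k+1}=(J_{S^j\omega}^k)_{k+1,\,k+1}.
\]
By \eqref{mom} and Birkhoff's theorem, for a.e.\ $\omega$ every moment of $\nu_n$
converges to a limit independent of $\omega$. The $\nu_n$ are supported in a
fixed interval, so the DOS exists and is a.e.\ constant.

Let $G=\{(x,\omega)\mid x\in\Sigma_\ac(\mu_\omega)\}$, and set
\[
g(x,\omega)=\frac{\abs{m(x+i0,\omega)}^2}{\Ima m(x+i0,\omega)}\quad\text{on }G,
\qquad g=0\quad\text{off }G.
\]
Both $G$ and $g$ are measurable, since $m(x+iy,\omega)$ is jointly measurable
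and is continuous in $y>0$.

Fix $(x,\omega)\in G$ and $j\ge0$. For $E\in\bbC_+$, \eqref{rec} says that
\[
(J_{S^j\omega}-E)(\psi_j,\psi_{j+1},\dots)^t=-a_j\psi_{j-1}\delta_1,
\]
so $\psi_j=-a_j\psi_{j-1}\,m(E,S^j\omega)$. As $E=x+iy$ tends to $x$, each
$\psi_k$ tends to $\sqrt v\,u_k\ne0$. Using \eqref{wr}, we get
\begin{equation}\label{strip}
m(x+i0,S^j\omega)=-\frac{u_j}{a_ju_{j-1}},\qquad
\Ima m(x+i0,S^j\omega)=\frac1{a_j^2\abs{u_{j-1}}^2}.
\end{equation}
Thus $(x,S^j\omega)\in G$ and $g(x,S^j\omega)=\abs{u_j}^2$, so
\[
\frac{\tau_n(x)}n=\frac1{2n}\sum_{j=0}^{n-1}g(x,S^j\omega).
\]
For each $x$, the right side converges for a.e.\ $\omega$. By Fubini's theorem,
for a.e.\ $\omega$ and a.e.\ $x\in\Sigma_\ac(\mu_\omega)$,
\begin{equation}\label{birk}
\frac{\tau_n(x)}n\to\frac12\int g(x,\omega')\,d\eta(\omega').
\end{equation}

Finally, we have just seen that $S$ maps each section
$G_x=\{\omega\mid(x,\omega)\in G\}$ into itself. So $\eta(G_x)$ is $0$ or $1$,
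and by Fubini's theorem, for a.e.\ $\omega$ the set $\Sigma_\ac(\mu_\omega)$
agrees with $\{x\mid\eta(G_x)=1\}$ up to a null set.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Assorted Remarks}\label{s5}

1. \ By \eqref{strip} with $j=1$, we have
$g(x,\omega)=[A(\omega)^2\Ima m(x+i0,S\omega)]^{-1}$ on $G$. Comparing
\eqref{2a} with \eqref{birk}, we find that for a.e.\ $x$ in the common essential
support,
\[
\int\frac{d\eta(\omega)}{A(\omega)^2\Ima m(x+i0,S\omega)}=2\pi\rho_\infty(x).
\]
The finiteness of this integral \cite{DS} and its value \cite{Kot} are the two
facts that \cite{ALS} imports from Kotani theory.

\smallskip
2. \ By \eqref{Mdef}, $\beta_n'(0)=-\frac i2\sum_{j<n}u_j^2$. So
Proposition~\ref{limit} implies that
\[
\sum_{j=0}^{n-1}u_j^2=o\biggl(\,\sum_{j=0}^{n-1}\abs{u_j}^2\biggr)
\]
at every $x\in\Sigma_\ac$. This is the cancellation obtained indirectly in
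\cite[Thm.~6.3]{ALS}; it can also be read off from \cite{ELS}. The energy with
$\nu_\infty((-\infty,x])=\frac12$, which is excluded in \cite{ALS}, plays no
special role.

\smallskip
3. \ The deterministic almost everywhere results of \cite{ALS} (Theorem~2 and
Corollaries~1.3 and~1.4 there) follow from our Theorem~1, since
$\tau_n\sim\pi w(x)K_n(x,x)$. Theorem~1 of \cite{ALS} concerns an individual
Lebesgue point $x$ with $w(x)>0$. At such a point, $\Ima m\to\pi w(x)$
nontangentially \cite[Ch.~11]{Rudin}, but $\Real m$ may fail to converge. Our
proof covers this case too if we let $m_0$ depend on $n$, in the spirit of the
shifted rescaling of \cite{ELS}.

Everything in Section~\ref{s2} up to \eqref{in2} is valid for an arbitrary
$m_0\in\bbC_+$; write $\tau_n[m_0]$ for the resulting scale. Since
$\abs{m'(E)}\le\Ima m(E)/\Ima E$, we have $m(x+iy)=O(\log\frac1y)$. Hence, for
fixed $n\ge2$, the continuous function $y\,\tau_n[m(x+iy)]$ tends to $0$ as
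$y\downarrow0$. By the lower bound on $\tau_n$, it equals $1$ at some
$y_n\le2\norm J/(n-1)$. At stage $n$, take $m_0=m(x+iy_n)$, so that
$\tau_n=1/y_n$. The functions $m(x+y_nz)-m(x+iy_n)$ vanish at $z=i$, and their
imaginary parts tend to $0$ locally uniformly on $\bbC_+$, so the functions
themselves tend to $0$. Since $\Ima m_0\to\pi w(x)>0$, this gives \eqref{szero},
and \eqref{1a} and \eqref{1b} follow as before.

\end{document}
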